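\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\lev}{lev}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Borelness of G\^ateaux differentiability sets]{Borelness of G\^ateaux Differentiability Sets Need Not Imply Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

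\begin{abstract}
Let $X$ be a Banach space, and let $G(f)$ denote the set of points at which a function $f$ on $X$ is G\^ateaux differentiable. By Mazur's theorem, if $X$ is separable and $f$ is continuous and convex, then $G(f)$ is a dense $G_\delta$ set. Assuming $\mathfrak b=\mathfrak c$, which follows from the continuum hypothesis and also from Martin's axiom, we construct a nonseparable Banach space with the same property. Thus the theorem of Holick\'y, \v Sm\'\i dek and Zaj\'\i\v cek on convex functions with non-Borel $G(f)$ cannot be extended in ZFC to all nonseparable spaces. Together with a theorem of Todorcevic, this shows that its extension to all spaces of density $\aleph_1$ is independent of ZFC, relative to the consistency of Martin's Maximum. In contrast, Borelness of $G(f)$ characterizes separability when $f$ ranges over Lipschitz functions and, under Martin's Maximum, when $f$ ranges over differences of convex Lipschitz functions.
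\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. For a real function $f$ on an open subset of $X$, we write $G(f)$ for the set of points at which $f$ is G\^ateaux differentiable.

Mazur \cite{Mazur} proved that if $X$ is separable and $f$ is continuous and convex, then $G(f)$ is a dense $G_\delta$ set. Without separability, this set can be much more complicated. Talagrand \cite{Talagrand} found a continuous convex function on $\ell_1(\cc)$ for which $G(f)$ is not Borel. Answering a question of Rainwater, Holick\'y, \v Sm\'\i dek and Zaj\'\i\v cek \cite{HSZ} obtained such a function on every nonseparable Banach space with a fundamental biorthogonal system, and in particular on every nonseparable Hilbert space.

Not every Banach space has a fundamental system (see \cite{HMVZ}). Their theorem therefore leaves open whether \emph{every} nonseparable Banach space carries a continuous convex function with non-Borel $G(f)$. A positive answer would be a strong converse to Mazur's theorem.

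We show that the answer is negative under the hypothesis $\bb=\cc$. Namely, we construct a nonseparable Asplund space on which $G(f)$ is a dense $G_\delta$ set for every continuous convex $f$ (Theorem~\ref{thm:main}). Hence the converse to Mazur's theorem is refuted by each of the continuum hypothesis, Martin's axiom, and Martin's Maximum. The last case may be unexpected, since under Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system \cite{Todorcevic}. For spaces of density $\aleph_1$, the question is independent of ZFC, provided that Martin's Maximum is consistent (Corollary~\ref{cor:independence}). We do not know whether a counterexample of some density exists in ZFC alone.

Our starting point is the method by which Ishiki and Uda \cite{IU} proved that the space of compatible metrics on a nonseparable metrizable space is not Borel. They take a non-Borel set $S=\{w_\alpha\mid\alpha<\omega_1\}\subseteq[0,1]$ and assemble $\aleph_1$ pieces that do not interact, the $\alpha$-th of which degenerates only at the parameter $w_\alpha$. In our setting, the pieces are functionals or directions attached to a segment $\Psi\colon[0,1]\to X$. If they do not interact, then they produce a function $f$ with
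\[
\Psi^{-1}(G(f))=[0,1]\setminus S.
\]
For convex functions, the pieces interact through their nonzero weak$^*$ cluster points. This leads us to study the projection to the parameter space of the nonzero part of a closed family of functionals. The coding shows that in any counterexample all such projections to $[0,1]$ must be $F_\sigma$ (Theorem~\ref{thm:dichotomy}). We then build a space $C_0(L)$ in which uncountably many functionals always interact, so strongly that the projections are $F_\sigma$ over every metrizable parameter space. The space $L$ has countably many levels, and uncountable families of atoms on one level accumulate to atoms on the next level.

We also prove that every nonseparable quotient of our space has density $\cc$ (Corollary~\ref{cor:quotients}). G{\l}odkowski and Koszmider asked whether ZFC proves that every nonseparable Banach space has a quotient of density $\aleph_1$ \cite[Question~34]{GK}. When $\bb=\cc>\aleph_1$, our space has none. Finally, once convexity is dropped, the interaction can be avoided. Borelness of $G(f)$ for all Lipschitz functions implies separability in ZFC (Theorem~\ref{thm:lipschitz}), and under Martin's Maximum it is enough to test differences of convex functions (Corollary~\ref{cor:dc}).

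\medskip
\noindent\textbf{Organization.}
In Section~\ref{sec:prelim}, we introduce closed families of functionals and state the results that we quote. In Section~\ref{sec:convex}, we code closed families by convex functions, give a condition on $L$ that controls all closed families in $C_0(L)^*$, and construct $L$. The main theorem and its corollaries conclude that section. In Section~\ref{sec:nonconvex}, we apply the coding to Lipschitz functions and to differences of convex functions.

\medskip
\noindent\textbf{Conventions and notation.}
We put $\omega=\{0,1,2,\dots\}$ and identify each ordinal with the set of smaller ordinals. The symbol $\cc$ stands for $2^{\aleph_0}$. A Banach space carries its norm topology, while its dual carries the weak$^*$ topology unless we say otherwise. Boundedness and the density of a Banach space always refer to the norm. The indicator function of a set $A$ is $\one_A$. For $\mu\in\ell_1(L)$ and $A\subseteq L$, we put $\mu(A)=\sum_{p\in A}\mu(p)$ and $\abs{\mu}(A)=\sum_{p\in A}\abs{\mu(p)}$. One-sided directional derivatives are written
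\[
f'(x;y)=\lim_{s\downarrow0}\frac{f(x+sy)-f(x)}{s}.
\]

\section{Preliminaries}\label{sec:prelim}

We describe the non-differentiability set of a convex function as a projection. We then collect the facts from Banach space theory and set theory that are used later.

\subsection{Closed families of functionals}
The following notion will serve both for constructing convex functions and for analyzing them.

\begin{definition}\label{def:family}
Let $X$ be a Banach space and let $M$ be a metrizable space. For $\Gamma\subseteq M\times X^*$ and $O\subseteq M$, put
\[
\Gamma[O]=\{a\in X^*\mid (z,a)\in\Gamma\text{ for some }z\in O\}.
\]
We call $\Gamma$ a \emph{closed family} in $X^*$ over $M$ if it is closed in $M\times X^*$ and every point of $M$ has a neighborhood $O$ such that $\Gamma[O]$ is bounded. For such $\Gamma$ and for $y\in X$, put
\begin{align*}
N(\Gamma)&=\{z\in M\mid (z,a)\in\Gamma\text{ for some }a\ne0\},\\
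N(\Gamma,y)&=\{z\in M\mid (z,a)\in\Gamma\text{ for some }a\text{ with }a(y)\ne0\}.
\end{align*}
\end{definition}

By the Banach--Alaoglu theorem, a closed family over a compact space is compact.

\begin{lemma}\label{lem:one-direction}
Let $\Gamma$ be a closed family in $X^*$ over $M$. Then $N(\Gamma,y)$ is $F_\sigma$ in $M$ for every $y\in X$.
\end{lemma}

\begin{proof}
For $m\in\omega$, let $F_m$ be the set of $z\in M$ such that $\abs{a(y)}\ge2^{-m}$ for some $a$ with $(z,a)\in\Gamma$. Suppose that $z_n\in F_m$ and $z_n\to z$, and choose witnesses $a_n$. The sequence $(a_n)$ is bounded, so it has a cluster point $a$. Then $(z,a)\in\Gamma$ and $\abs{a(y)}\ge2^{-m}$. Thus each $F_m$ is closed, and $N(\Gamma,y)=\bigcup_mF_m$.
\end{proof}

Let $f$ be a continuous convex function on an open convex set $D\subseteq X$. Its subdifferential at $x\in D$ is
\[
\partial f(x)=\{\mu\in X^*\mid \mu(x'-x)\le f(x')-f(x)\text{ for all }x'\in D\}.
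\]
The map $\partial f$ is locally bounded and has nonempty values, and $x\in G(f)$ if and only if $\partial f(x)$ is a singleton \cite[Chapter~1]{Phelps}.

\begin{lemma}\label{lem:subdifferential}
For $f$ and $D$ as above, the set
\[
\Gamma_f=\{(x,\mu-\nu)\mid x\in D,\ \mu,\nu\in\partial f(x)\}
\]
is a closed family over $D$, and $N(\Gamma_f)=D\setminus G(f)$.
\end{lemma}

\begin{proof}
Only closedness needs an argument. Let a net $(x_i,\mu_i-\nu_i)$ with $\mu_i,\nu_i\in\partial f(x_i)$ converge to $(x,a)\in D\times X^*$. By local boundedness, after passing to a subnet, the nets $(\mu_i)$ and $(\nu_i)$ are bounded and converge to some $\mu$ and $\nu$. Since $x_i\to x$ in norm, the defining inequalities pass to the limit. Hence $\mu,\nu\in\partial f(x)$ and $a=\mu-\nu$.
\end{proof}

A Banach space is an \emph{Asplund space} if every continuous convex function on an open convex subset is Fr\'echet differentiable at the points of a dense $G_\delta$ subset of its domain.

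\begin{theorem}[{see \cite[Chapter~2]{Phelps}}]\label{thm:asplund}
A Banach space $X$ is an Asplund space if and only if every separable closed subspace of $X$ has a norm separable dual. In this case, every nonempty bounded subset of $X^*$ has nonempty relatively weak$^*$ open subsets of arbitrarily small norm diameter.
\end{theorem}

We need the following special case of Rosenthal's lemma.

\begin{lemma}[{\cite{Rosenthal}}]\label{lem:rosenthal}
Let $L$ be a set, let $(\mu_n)_{n\in\omega}$ be a bounded sequence in $\ell_1(L)$, and let $(V_n)_{n\in\omega}$ be pairwise disjoint subsets of $L$. For every $\varepsilon>0$, there is an infinite set $I\subseteq\omega$ such that
\[
\abs{\mu_n}\Bigl(\bigcup_{m\in I\setminus\{n\}}V_m\Bigr)<\varepsilon\qquad(n\in I).
\]
\end{lemma}

\subsection{Non-Borel sets and set-theoretic hypotheses}
We use two sources of non-Borel parameter sets.

\begin{proposition}[{cf.\ \cite[Section~2.3]{IU}}]\label{prop:S}
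Some subset of $[0,1]$ of cardinality $\aleph_1$ is not Borel.
\end{proposition}

\begin{proof}
If $\cc=\aleph_1$, take any non-Borel set. Otherwise take any set of cardinality $\aleph_1$, since uncountable Borel sets have cardinality $\cc$ \cite[Theorem~13.6]{Kechris}.
\end{proof}

For the rest of the paper, $S=\{w_\alpha\mid\alpha<\omega_1\}$ is such a set, listed without repetitions.

\begin{proposition}\label{prop:hurewicz}
Let $N$ be a Borel subset of $[0,1]$ that is not $F_\sigma$. Then there are a compact set $C\subseteq[0,1]$ and a continuous map $g\colon C\cap N\to[0,1]$ whose image is not Borel.
\end{proposition}

\begin{proof}
By Hurewicz's theorem \cite[Theorem~21.18]{Kechris}, there is a compact set $C$ such that $C\cap N$ is homeomorphic to $\omega^\omega$. By Suslin's theorem \cite[Theorem~14.2]{Kechris}, some continuous image of $\omega^\omega$ in $[0,1]$ is not Borel.
\end{proof}

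A function $g\in\omega^\omega$ \emph{dominates} $h\in\omega^\omega$ if $h(n)\le g(n)$ for all but finitely many $n$. The cardinal $\bb$ is the least size of a subset of $\omega^\omega$ whose members are not all dominated by one function. The continuum hypothesis (CH) implies $\bb=\cc$, and so does Martin's axiom \cite{vD-integers}. Martin's Maximum (MM) is consistent relative to a supercompact cardinal, and it implies Martin's axiom together with $\cc=\aleph_2$ \cite{FMS}.

A family $(x_\alpha,a_\alpha)$ in $X\times X^*$ is a \emph{biorthogonal system} if $a_\alpha(x_\alpha)=1$ and $a_\alpha(x_\beta)=0$ for $\alpha\ne\beta$. It is \emph{fundamental} if the vectors $x_\alpha$ span a dense subspace. A transfinite Schauder basis and its coordinate functionals form such a system.

\begin{theorem}[{\cite{Todorcevic}}]\label{thm:todorcevic}
Assume \textup{MM}. Every Banach space of density $\aleph_1$ has a quotient with a Schauder basis of length $\omega_1$. Every nonseparable Banach space has an uncountable biorthogonal system.
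\end{theorem}

\section{Convex Results}\label{sec:convex}

We first turn closed families over $[0,1]$ into convex functions. This identifies the property that a counterexample must have. We next derive a strong form of that property from a condition on a locally compact space, and we construct such a space under $\bb=\cc$.

\subsection{Non-Borelness on segments}\label{subsec:coding}
We attach the functionals of a closed family to the tangent lines of a parabola, so that each of them is visible only at its own parameter.

Let $X$ be a nonzero Banach space. Given $u\in X$ and $u^*\in X^*$ with $u^*(u)=1$, put
\begin{equation}\label{eq:P}
Px=x-u^*(x)u\quad(x\in X),\qquad \Psi(t)=tu\quad(t\in[0,1]).
\end{equation}

\begin{lemma}\label{lem:coding}
Let $\Gamma$ be a closed family in $X^*$ over $[0,1]$ that contains $[0,1]\times\{0\}$. For $x\in X$, put
\[
f_\Gamma(x)=\max_{(w,a)\in\Gamma}\bigl(2w\,u^*(x)-w^2+\abs{a(Px)}\bigr).
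\]
Then $f_\Gamma$ is convex and Lipschitz, and it has the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)},ref=\textup{(A\arabic*)}]
\item\label{A1} For $t\in[0,1]$ and $y\in X$,
\[
f_\Gamma'(tu;y)=2t\,u^*(y)+\max\{\abs{a(Py)}\mid(t,a)\in\Gamma\}.
\]
\item\label{A2} For $t\in[0,1]$, we have $tu\in G(f_\Gamma)$ if and only if $a\circ P=0$ whenever $(t,a)\in\Gamma$.
\item\label{A3} $N(\Gamma)=\Psi^{-1}(X\setminus G(f_\Gamma))\cup N(\Gamma,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is compact and $\Gamma[[0,1]]$ is bounded, $f_\Gamma$ is a maximum of convex functions with a common Lipschitz constant. Fix $t\in[0,1]$ and $y\in X$. From $Pu=0$ and $2wt-w^2=t^2-(w-t)^2$, we get $f_\Gamma(tu)=t^2$. Put $\varphi(w,a)=2w\,u^*(y)+\abs{a(Py)}$. For $s>0$,
\begin{equation}\label{eq:quotient}
\frac{f_\Gamma(tu+sy)-f_\Gamma(tu)}{s}
=\max_{(w,a)\in\Gamma}\Bigl(\varphi(w,a)-\frac{(w-t)^2}{s}\Bigr).
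\end{equation}
This is at least $m=\max\{\varphi(t,a)\mid(t,a)\in\Gamma\}$. Given $\varepsilon>0$, the compact set $\{(w,a)\in\Gamma\mid\varphi(w,a)\ge m+\varepsilon\}$ contains no point with $w=t$. Hence $\abs{w-t}$ is bounded away from $0$ on it. As $\varphi$ is bounded on $\Gamma$, the value of \eqref{eq:quotient} is at most $m+\varepsilon$ for all small $s$. This proves \ref{A1}.

The last term in \ref{A1} is an even function of $y$, so it is linear only when it vanishes identically. This gives \ref{A2}. Finally, $a\ne0$ if and only if $a\circ P\ne0$ or $a(u)\ne0$, which gives \ref{A3}.
\end{proof}

We call a bounded family $(a_\alpha)_{\alpha<\omega_1}$ of nonzero functionals \emph{weak$^*$ null} if $\{\alpha\mid\abs{a_\alpha(x)}\ge\varepsilon\}$ is finite for all $x\in X$ and $\varepsilon>0$. This is the case in which the pieces do not interact. The next statement is essentially the theorem of \cite{HSZ}, and we include it in the form that we need.

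\begin{proposition}\label{prop:null}
If $X^*$ contains a weak$^*$ null family $(a_\alpha)_{\alpha<\omega_1}$, then there is a convex Lipschitz function $f$ on $X$ with $\Psi^{-1}(G(f))=[0,1]\setminus S$. In particular, $G(f)$ is not Borel. The hypothesis holds if some quotient of $X$ has an uncountable fundamental biorthogonal system.
\end{proposition}

\begin{proof}
After discarding countably many indices and renumbering, we may assume that $a_\alpha(u)=0$ for all $\alpha$. Put
\[
\Gamma=([0,1]\times\{0\})\cup\{(w_\alpha,a_\alpha)\mid\alpha<\omega_1\}.
\]
Every point $(t,a)$ with $a\ne0$ has a neighborhood that meets $\Gamma$ in a finite set. Thus $\Gamma$ is a closed family. Since $a_\alpha\circ P=a_\alpha\neq0$, property \ref{A2} shows that $f=f_\Gamma$ works. The set $G(f)$ is not Borel because $\Psi$ is continuous.

For the last assertion, normalize $\aleph_1$ of the functionals of the system. Each vector in the dense span is annihilated by all but finitely many of them, so they form a weak$^*$ null family. Compose them with the quotient map.
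\end{proof}

Applying the coding to arbitrary closed families, we find that no complexity between $G_\delta$ and non-Borel can be the worst case on separable subspaces. Hurewicz's theorem was used for a similar purpose by Ishiki \cite{Ishiki} in the setting of spaces of metrics.

\begin{theorem}\label{thm:dichotomy}
For a nonzero Banach space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(B\arabic*)},ref=\textup{(B\arabic*)}]
\item\label{B1} For every continuous convex $f$ on $X$, the set $G(f)$ meets every line in a Borel set.
\item\label{B2} For every closed family $\Gamma$ in $X^*$ over $[0,1]$, the set $N(\Gamma)$ is $F_\sigma$.
\item\label{B3} For every continuous convex $f$ on $X$, the set $G(f)$ meets every separable closed subspace in a $G_\delta$ set.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{\ref{B1} $\Longrightarrow$ \ref{B2}:}
Adding $[0,1]\times\{0\}$ to $\Gamma$ does not change $N(\Gamma)$. Thus \ref{A3} and Lemma~\ref{lem:one-direction} show that $N(\Gamma)$ is Borel for every closed family $\Gamma$ over $[0,1]$. Suppose that $N=N(\Gamma)$ is not $F_\sigma$. Take $C$ and $g$ from Proposition~\ref{prop:hurewicz}, and put
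\[
\Gamma'=([0,1]\times\{0\})\cup\{(g(t),a)\mid t\in C\cap N,\ (t,a)\in\Gamma\}.
\]
Let a net $(g(t_i),a_i)$ from the second set converge to $(s,a)$ with $a\ne0$. A subnet of $(t_i)$ converges to some $t\in C$. Then $(t,a)\in\Gamma$, so $t\in N$ and $s=g(t)$. Hence $\Gamma'$ is a closed family. But $N(\Gamma')=g(C\cap N)$ is not Borel, a contradiction.

\medskip
\noindent\textbf{\ref{B2} $\Longrightarrow$ \ref{B3}:}
A separable closed subspace is covered by countably many relatively open sets $M$ with $\Gamma_f[M]$ bounded. It suffices to show that $M\setminus G(f)$ is $F_\sigma$ in each such $M$. Embed $M$ in a compact metrizable space $Z$, and let $\Gamma$ be the closure of $\Gamma_f\cap(M\times X^*)$ in $Z\times X^*$. By Lemma~\ref{lem:subdifferential}, we have $N(\Gamma)\cap M=M\setminus G(f)$. Let $\pi$ be a continuous map from the Cantor set $C\subseteq[0,1]$ onto $Z$. Then
\[
\Gamma'=\{(t,a)\in C\times X^*\mid(\pi(t),a)\in\Gamma\}
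\]
is a closed family over $[0,1]$. By \ref{B2}, the set $N(\Gamma')$ is $\sigma$-compact, and hence so is $N(\Gamma)=\pi(N(\Gamma'))$.

\medskip
\noindent\textbf{\ref{B3} $\Longrightarrow$ \ref{B1}:}
Every line is a closed subset of a finite-dimensional subspace.
\end{proof}

\subsection{Spaces with accumulating levels}\label{subsec:levels}
We now give a condition that yields \ref{B2} over all metrizable spaces, including nonseparable ones.

Let $L$ be a locally compact Hausdorff space whose compact subsets are countable. Every finite Radon measure on $L$ is carried by a countable set, so $C_0(L)^*=\ell_1(L)$. Given a partition $L=\bigcup_{k\in\omega}L_k$, a set $K\subseteq\ell_1(L)$, and $\varepsilon>0$, put
\[
A_k(K,\varepsilon)=\{p\in L_k\mid\abs{\mu(p)}>\varepsilon\text{ for some }\mu\in K\}.
\]

\begin{definition}\label{def:levels}
A locally compact Hausdorff space $L$ of cardinality $\cc$ has \emph{accumulating levels} if it has a partition $(L_k)_{k\in\omega}$ with the following properties.
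\begin{enumerate}[label=\textup{(L\arabic*)},ref=\textup{(L\arabic*)}]
\item\label{L1} Each $p\in L_k$ has a decreasing neighborhood base $(U_i(p))_{i\in\omega}$ of countable compact open sets, and $U_0(p)\cap L_k=\{p\}$.
\item\label{L2} Let $k\in\omega$ and $\varepsilon>0$, and let $K_0\supseteq K_1\supseteq\cdots$ be weak$^*$ compact subsets of $\ell_1(L)$. If $A_k(K_n,\varepsilon)$ is uncountable for every $n$, then $A_{k+1}(\bigcap_nK_n,\varepsilon/3)$ has cardinality $\cc$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:asplund}
If $L$ has accumulating levels, then $C_0(L)$ is an Asplund space of density $\cc$.
\end{lemma}

\begin{proof}
By \ref{L1}, each member of $C_0(L)$ vanishes outside a countable open set. Hence $C_0(L)$ has cardinality $\cc$, and any fewer than $\cc$ of its members have a common zero. Thus its density is $\cc$. Moreover, every separable subspace lies in $C_0(W)$ for a countable open set $W$, and $C_0(W)^*=\ell_1(W)$ is norm separable. Apply Theorem~\ref{thm:asplund}.
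\end{proof}

\begin{theorem}\label{thm:fsigma}
Let $L$ have accumulating levels, and let $\Gamma$ be a closed family in $C_0(L)^*$ over a metrizable space $M$. Then $N(\Gamma)$ is $F_\sigma$ in $M$.
\end{theorem}

\begin{proof}
Every metrizable space has a $\sigma$-discrete base \cite[Section~4.4]{Engelking}. Choose such a base $\mathcal B$ for $M$. After discarding some members, we may assume that $\Gamma[B]$ is bounded for all $B\in\mathcal B$. Let $K(B)$ be the weak$^*$ closure of $\Gamma[B]$, which is compact. For $k,m\in\omega$, put
\[
\mathcal B_{k,m}=\{B\in\mathcal B\mid A_k(K(B),2^{-m})\text{ is countable}\},
\qquad O_{k,m}=\bigcup\mathcal B_{k,m}.
\]
For $B\in\mathcal B_{k,m}$, put
\[
F_{k,m}(B)=B\cap\bigcup\bigl\{N(\Gamma,\one_{U_i(p)})\bigm| p\in A_k(K(B),2^{-m}),\ i\in\omega\bigr\}.
\]
By Lemma~\ref{lem:one-direction}, this set is $F_\sigma$ in $M$. The union of a discrete family of closed sets is closed. Since $F_{k,m}(B)\subseteq B$ and $\mathcal B$ is $\sigma$-discrete, the set
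\[
F_{k,m}=\bigcup_{B\in\mathcal B_{k,m}}F_{k,m}(B)
\]
is also $F_\sigma$. It therefore suffices to prove that
\begin{equation}\label{eq:decomposition}
N(\Gamma)=\bigcup_{k,m\in\omega}\bigl((M\setminus O_{k,m})\cup F_{k,m}\bigr).
\end{equation}

Take $z\in N(\Gamma)$, and choose $\mu\ne0$ with $(z,\mu)\in\Gamma$. There are $k,m\in\omega$ and $p\in L_k$ with $\abs{\mu(p)}>2^{-m}$. Suppose that $z\in O_{k,m}$, say $z\in B\in\mathcal B_{k,m}$. Then $\mu\in K(B)$, so $p\in A_k(K(B),2^{-m})$. Since $\mu(U_i(p))\to\mu(p)\ne0$, we have $z\in N(\Gamma,\one_{U_i(p)})$ for some $i$. Thus $z\in F_{k,m}$.

Conversely, $F_{k,m}\subseteq N(\Gamma)$ by definition. Take $z\in M\setminus O_{k,m}$, and choose a decreasing neighborhood base $(B_n)_{n\in\omega}$ at $z$ from $\mathcal B$. No $B_n$ belongs to $\mathcal B_{k,m}$, so each $A_k(K(B_n),2^{-m})$ is uncountable. By \ref{L2}, the set $\bigcap_nK(B_n)$ contains some $\mu\ne0$. Every neighborhood of $(z,\mu)$ meets $\Gamma$. As $\Gamma$ is closed, $(z,\mu)\in\Gamma$ and $z\in N(\Gamma)$. This proves \eqref{eq:decomposition}.
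\end{proof}

\subsection{Construction of the space}\label{subsec:construction}
We add the points of $L$ one at a time, in the manner of Ostaszewski \cite{Ostaszewski} and of Juh\'asz, Kunen and Rudin \cite{JKR}. Two devices are taken from earlier work. Uncountable sets are anticipated by countable subsets with uncountable closure in a metric space, as in \cite{JKR,vD-technique}. Closed discrete sequences are expanded to discrete sequences of neighborhoods by means of $\bb=\cc$, as in \cite{vD-integers}. We apply these devices to sequences of families of measures, with a separate metric coordinate for each level.

\begin{theorem}\label{thm:construction}
Assume $\bb=\cc$. Then there exists a space with accumulating levels.
\end{theorem}

\begin{proof}
The underlying set of $L$ will be the ordinal $\cc$. Fix an injection $e\colon\cc\to[0,1]$. A \emph{task} consists of the following data:
\begin{itemize}
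\item numbers $k\in\omega$ and $\varepsilon>0$;
\item countable sets $B_n\subseteq\cc$, for $n\in\omega$, such that each $e(B_n)$ has uncountable closure in $[0,1]$;
\item a bounded family $(\mu_{n,p})_{n\in\omega,\,p\in B_n}$ in $\ell_1(\cc)$ with $\abs{\mu_{n,p}(p)}>\varepsilon$.
\end{itemize}
There are $\cc^{\aleph_0}=\cc$ tasks. List them as $(T_\xi)_{\xi<\cc}$ so that each task occurs $\cc$ times.

By recursion on $\xi<\cc$, we define a number $\lev(\xi)\in\omega$, called the level of $\xi$, a decreasing sequence $(U_i(\xi))_{i\in\omega}$ of countable sets, and numbers $\theta_j(\xi)\in[0,1]$ for $j\le\lev(\xi)$. We require the following for every $\gamma\le\cc$.
\begin{enumerate}[label=\textup{(I\arabic*)},ref=\textup{(I\arabic*)}]
\item\label{I1} For $\eta<\gamma$, we have $\eta\in U_i(\eta)\subseteq\eta+1$, and all points of $U_0(\eta)\setminus\{\eta\}$ have level less than $\lev(\eta)$.
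\item\label{I2} There is a Hausdorff topology on $\gamma$ in which, for each $\eta<\gamma$, the sets $U_i(\eta)$ are compact and open and form a neighborhood base at $\eta$. We denote this space by $Z_\gamma$.
\item\label{I3} For each $j\in\omega$, the function $\theta_j$ is continuous on the subspace $\{\eta\in Z_\gamma\mid\lev(\eta)\ge j\}$, and it agrees with $e$ at the points of level $j$.
\end{enumerate}
For $\beta<\gamma$, the space $Z_\beta$ is an open subspace of $Z_\gamma$. Hence the requirements persist at limit ordinals.

Suppose that $Z_\xi$ has been constructed, and write $T_\xi=(k,\varepsilon,(B_n),(\mu_{n,p}))$. Call $\xi$ \emph{active} if all the sets $B_n$ and the supports of all the $\mu_{n,p}$ are contained in $\xi$, and every point of $\bigcup_nB_n$ has level $k$. If $\xi$ is not active, put $\lev(\xi)=0$, $U_i(\xi)=\{\xi\}$, and $\theta_0(\xi)=e(\xi)$. If $\xi$ is active, we proceed in three steps.

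\medskip
\noindent\textbf{Step 1.} Choice of points.

By \ref{I1}, the points of level less than $k$ form an open subset of $Z_\xi$. Thus, for $\eta<\xi$, the set
\[
E_\eta=\theta_k\bigl(\{q\in U_0(\eta)\mid\lev(q)\ge k\}\bigr)
\]
is a countable compact subset of $[0,1]$. The union of these sets has cardinality less than $\cc$, whereas the closure of $e(B_n)$ has cardinality $\cc$. For each $n$, choose a point $r_n$ in that closure outside $\bigcup_{\eta<\xi}E_\eta$, and choose $q_{n,i}\in B_n$ with $e(q_{n,i})\to r_n$ as $i\to\infty$.

If $q_{n,i}\in U_0(\eta)$, then $e(q_{n,i})=\theta_k(q_{n,i})\in E_\eta$. Since $E_\eta$ is closed and omits $r_n$, there is $g_\eta(n)\in\omega$ such that $q_{n,i}\notin U_0(\eta)$ for all $i\ge g_\eta(n)$. As $\xi<\cc=\bb$, some $g\in\omega^\omega$ dominates every $g_\eta$. Put
\[
p_n=q_{n,g(n)},\qquad\mu_n=\mu_{n,p_n}.
\]
For each $\eta<\xi$, we then have $p_n\notin U_0(\eta)$ for all but finitely many $n$.

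\medskip
\noindent\textbf{Step 2.} Choice of neighborhoods.

Each $U_0(\eta)$ is closed in $Z_\xi$. Hence there is $h_\eta\in\omega^\omega$ such that $U_{h_\eta(n)}(p_n)$ is disjoint from $U_0(\eta)$ whenever $p_n\notin U_0(\eta)$. Take $h\in\omega^\omega$ dominating every $h_\eta$ with $\eta<\xi$, and put $V_n=U_{h(n)}(p_n)$. Then
\begin{equation}\label{eq:locally-finite}
\{n\in\omega\mid V_n\cap U_0(\eta)\ne\emptyset\}\text{ is finite for every }\eta<\xi.
\end{equation}
This remains true if we increase $h$. Using $\bigcap_iU_i(p_n)=\{p_n\}$ and \ref{I3}, we increase $h$ so that, for every $n$,
\begin{gather}
\abs{\mu_n}(V_n\setminus\{p_n\})<\varepsilon/4,\label{eq:small-mass}\\
\abs{\theta_j(q)-\theta_j(p_n)}\le2^{-n}\qquad(j\le k,\ q\in V_n,\ \lev(q)\ge j).\label{eq:small-oscillation}
\end{gather}

By \eqref{eq:locally-finite} with $\eta=p_m$, each $V_m$ meets $V_n$ for only finitely many $n$. We can therefore choose an infinite set $I\subseteq\omega$ such that the sets $V_n$ with $n\in I$ are pairwise disjoint. Shrinking $I$, we may assume that $(\theta_j(p_n))_{n\in I}$ converges for each $j\le k$. By Lemma~\ref{lem:rosenthal}, we may also assume that
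\begin{equation}\label{eq:rosenthal}
\abs{\mu_n}\Bigl(\bigcup_{m\in I\setminus\{n\}}V_m\Bigr)<\varepsilon/4\qquad(n\in I).
\end{equation}

\medskip
\noindent\textbf{Step 3.} The new point.

Put $\lev(\xi)=k+1$ and $\theta_{k+1}(\xi)=e(\xi)$, and define
\[
U_i(\xi)=\{\xi\}\cup\bigcup_{n\in I,\ n\ge i}V_n,
\qquad
\theta_j(\xi)=\lim_{n\in I}\theta_j(p_n)\quad(j\le k).
\]
All points of $V_n$ have level at most $k$, so \ref{I1} holds. The sets $U_i(\xi)\setminus\{\xi\}$ are open in $Z_\xi$, so we obtain a topology on $\xi+1$. It is Hausdorff by \eqref{eq:locally-finite}. Every neighborhood of $\xi$ contains all but finitely many of the compact sets $V_n$ with $n\in I$, so each $U_i(\xi)$ is compact. This gives \ref{I2}. For $j\le k$, the function $\theta_j$ is continuous at $\xi$ by \eqref{eq:small-oscillation}. The point $\xi$ is isolated in the domain of $\theta_{k+1}$. This gives \ref{I3}.

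Since $\mu_n(\xi)=0$ and $\abs{\mu_n(p_n)}>\varepsilon$, the estimates \eqref{eq:small-mass} and \eqref{eq:rosenthal} yield
\begin{equation}\label{eq:captured}
\abs{\mu_n(U_i(\xi))}>\varepsilon/2\qquad(i\in\omega,\ n\in I,\ n\ge i).
\end{equation}
This completes the recursion.

\medskip
Put $L=Z_\cc$ and $L_k=\{\xi<\cc\mid\lev(\xi)=k\}$. Property \ref{L1} follows from \ref{I1} and \ref{I2}. To prove \ref{L2}, let $k$, $\varepsilon$, and $(K_n)$ satisfy its hypotheses. For each $n$, choose a countable set $B_n\subseteq A_k(K_n,\varepsilon)$ such that $e(B_n)$ is dense in the uncountable set $e(A_k(K_n,\varepsilon))$. For $p\in B_n$, choose $\mu_{n,p}\in K_n$ with $\abs{\mu_{n,p}(p)}>\varepsilon$. Since $K_0$ is bounded, these data form a task $T$. It involves only countably many ordinals, and $\cc$ has uncountable cofinality. Hence there are $\cc$ active ordinals $\xi$ with $T_\xi=T$.

Fix such a $\xi$, and let $(\mu_n)_{n\in I}$ be the sequence chosen at stage $\xi$. Since $\mu_n\in K_n$, this sequence has a weak$^*$ cluster point $\nu\in\bigcap_nK_n$. Each $\one_{U_i(\xi)}$ belongs to $C_0(L)$, so \eqref{eq:captured} gives $\abs{\nu(U_i(\xi))}\ge\varepsilon/2$ for all $i$. Letting $i\to\infty$, we obtain $\abs{\nu(\xi)}\ge\varepsilon/2$. Thus $\xi\in A_{k+1}(\bigcap_nK_n,\varepsilon/3)$, which proves \ref{L2}.
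\end{proof}

\subsection{Borelness and separability}\label{subsec:main}
The preceding two subsections together give the main theorem.

\begin{theorem}\label{thm:main}
Assume $\bb=\cc$. Then there is an Asplund space $X$ of density $\cc$ such that, for every continuous convex function $f$ on an open convex set $D\subseteq X$, the set $G(f)$ is a dense $G_\delta$ subset of $D$.
\end{theorem}

\begin{proof}
Take $L$ from Theorem~\ref{thm:construction}, and put $X=C_0(L)$. By Lemma~\ref{lem:asplund}, this is an Asplund space of density $\cc$. In particular, $G(f)$ is dense in $D$. By Lemma~\ref{lem:subdifferential} and Theorem~\ref{thm:fsigma}, the set $D\setminus G(f)=N(\Gamma_f)$ is $F_\sigma$ in $D$.
\end{proof}

Under CH and under MM, the density of this example is the least possible.

\begin{corollary}\label{cor:independence}
Consider the assertion that every Banach space of density $\aleph_1$ carries a continuous convex function $f$ with non-Borel $G(f)$.
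\begin{enumerate}[label=\textup{(C\arabic*)},ref=\textup{(C\arabic*)}]
\item Under \textup{CH}, the assertion is false.
\item Under \textup{MM}, the assertion is true, but it becomes false when $\aleph_1$ is replaced by $\aleph_2$.
\end{enumerate}
Hence, if \textup{MM} is consistent with \textup{ZFC}, the assertion is independent of \textup{ZFC}.
\end{corollary}

\begin{proof}
We have $\bb=\cc=\aleph_1$ under CH and $\bb=\cc=\aleph_2$ under MM. Thus both negative statements follow from Theorem~\ref{thm:main}. The positive statement follows from Theorem~\ref{thm:todorcevic} and Proposition~\ref{prop:null}.
\end{proof}

Property \ref{L2} also restricts the quotients of the space.

\begin{corollary}\label{cor:quotients}
Let $L$ have accumulating levels. Then every nonseparable quotient of $C_0(L)$ has density $\cc$. In particular, if $\bb=\cc>\aleph_1$, then some nonseparable Banach space has no quotient of density $\aleph_1$.
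\end{corollary}

\begin{proof}
Let $C_0(L)/Y$ have density $\kappa\ge\aleph_1$. Clearly $\kappa\le\cc$. Its dual ball is the unit ball $K$ of $Y^\perp\subseteq\ell_1(L)$, which is weak$^*$ compact and has a base of cardinality at most $\kappa$. Since $K$ is not norm separable, $A_k(K,2^{-m})$ is uncountable for some $k$ and $m$. By \ref{L2} with $K_n=K$, the supports of the members of $K$ cover $\cc$ points. Hence every norm dense subset of $K$ has cardinality at least $\cc$.

On the other hand, fix $\delta>0$. By Lemma~\ref{lem:asplund} and Theorem~\ref{thm:asplund}, every nonempty subset of $K$ meets some basic open set in a nonempty set of diameter less than $\delta$. Remove such pieces from $K$ by transfinite recursion until nothing remains. No basic set is used twice, so $K$ is covered by at most $\kappa$ sets of diameter less than $\delta$. Thus $K$ has a norm dense subset of cardinality at most $\kappa$, and $\kappa=\cc$.
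\end{proof}

\section{Non-Convex Results}\label{sec:nonconvex}

We now show that convexity is essential in Theorem~\ref{thm:main}. For Lipschitz functions, the pieces of the coding can be placed in separate cones. For differences of convex functions, their interaction can be subtracted. We keep the notation \eqref{eq:P}.

\subsection{Lipschitz functions}
The construction below is elementary. It realizes the lengths $\abs{t-w_\alpha}+2^{-n}$ from \cite[Lemma~3.1]{IU} as distances in a given Banach space.

\begin{theorem}\label{thm:lipschitz}
A Banach space $X$ is separable if and only if $G(f)$ is Borel for every Lipschitz function $f\colon X\to\R$.
\end{theorem}

\begin{proof}
The forward implication is standard. Let $Q$ be a countable dense $\mathbb Q$-linear subspace of $X$. The difference quotients of $f$ are uniformly Lipschitz as functions of the direction. Hence $x\in G(f)$ if and only if the two-sided directional derivatives at $x$ exist in all directions of $Q$ and are additive on $Q$. These are countably many Borel conditions on $x$.

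Now let $X$ be nonseparable, and fix $u$ and $u^*$ with $u^*(u)=1$. Passing to an equivalent norm, we may assume that $\norm{x}=\abs{u^*(x)}+\norm{Px}$. By Riesz's lemma and transfinite recursion, the nonseparable space $\ker u^*$ contains unit vectors $(v_\alpha)_{\alpha<\omega_1}$ with $\norm{v_\alpha-v_\beta}\ge1/2$ for $\alpha\ne\beta$. Put
\[
c_{\alpha,n}=w_\alpha u+2^{-n}v_\alpha,
\qquad
f(x)=\sup_{\alpha<\omega_1,\ n\in\omega}\max\{0,\,2^{-n}-8\norm{x-c_{\alpha,n}}\}.
\]
The function $f$ is nonnegative and $8$-Lipschitz. Since $\norm{tu-c_{\alpha,n}}=\abs{t-w_\alpha}+2^{-n}$, we have $f(tu)=0$ for $t\in[0,1]$. Thus a G\^ateaux derivative at $tu$ can only be $0$. If $t=w_\alpha$, then $f(tu+2^{-n}v_\alpha)\ge2^{-n}$ for all $n$, so $tu\notin G(f)$.

Let $t\in[0,1]\setminus S$ and $y\in X$. Suppose that $s>0$ and $f(tu+sy)>0$. Then, for some $\alpha$ and $n$,
\begin{equation}\label{eq:cone}
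\abs{t+su^*(y)-w_\alpha}+\norm{sPy-2^{-n}v_\alpha}<2^{-n}/8.
\end{equation}
The vector $v=2^nsPy$ satisfies $\norm{v-v_\alpha}<1/8$, and so $7/8<\norm{v}<9/8$. It follows that $Py\ne0$ and
\[
\norm[\Big]{\frac{Py}{\norm{Py}}-v_\alpha}<\frac14.
\]
At most one $\alpha$ has this property, so $\alpha$ depends only on $y$. Since $2^{-n}/8<s\norm{Py}$, inequality \eqref{eq:cone} also gives $0<\abs{t-w_\alpha}<s\norm{y}$. Therefore $f(tu+sy)=0$ for all sufficiently small $s>0$. As $y$ was arbitrary, $tu\in G(f)$.

We have shown that $\Psi^{-1}(G(f))=[0,1]\setminus S$. Hence $G(f)$ is not Borel.
\end{proof}

\subsection{Differences of convex functions}
Here a biorthogonal system is enough, whether or not it is fundamental.

\begin{theorem}\label{thm:dc}
If a Banach space $X$ has an uncountable biorthogonal system, then there are convex Lipschitz functions $g$ and $h$ on $X$ such that $G(g-h)$ is not Borel.
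\end{theorem}

\begin{proof}
Choose a biorthogonal system consisting of a pair $(u,u^*)$ and pairs $(x_\alpha,a_\alpha)_{\alpha<\omega_1}$, scaled so that $\norm{a_\alpha}=1$. Put
\begin{gather*}
K=\{a\in X^*\mid\norm{a}\le1,\ a(x_\alpha)=0\text{ for all }\alpha<\omega_1\},\\
\Gamma_0=[0,1]\times K,\qquad
\Gamma_1=\Gamma_0\cup\{(w_\alpha,a_\alpha)\mid\alpha<\omega_1\}.
\end{gather*}
Clearly $\Gamma_0$ is a closed family. Let $(t,a)$ lie in the closure of $\Gamma_1$, with $a\notin K$. Then $a(x_\beta)\ne0$ for some $\beta$. The open set $\{(w,b)\mid b(x_\beta)\ne0\}$ meets $\Gamma_1$ only in $(w_\beta,a_\beta)$, so $(t,a)=(w_\beta,a_\beta)$. Thus $\Gamma_1$ is a closed family as well.

Put $g=f_{\Gamma_1}$ and $h=f_{\Gamma_0}$. If $t\in[0,1]\setminus S$, then the two families have the same fiber over $t$. By \ref{A1}, we have $(g-h)'(tu;y)=0$ for every $y$, so $tu\in G(g-h)$. If $t=w_\alpha$, then \ref{A1} and $Px_\alpha=x_\alpha$ give
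\[
(g-h)'(tu;x_\alpha)=(g-h)'(tu;-x_\alpha)=1,
\]
so $tu\notin G(g-h)$. Hence $\Psi^{-1}(G(g-h))=[0,1]\setminus S$.
\end{proof}

Theorem~\ref{thm:dc} applies to the space $C_0(L)$ of Theorem~\ref{thm:main}. Indeed, some level $L_k$ is uncountable, and by \ref{L1} the functions $\one_{U_0(p)}$ and the point evaluations at $p$, for $p\in L_k$, form a biorthogonal system.

\begin{corollary}\label{cor:dc}
Assume \textup{MM}. A Banach space $X$ is separable if and only if $G(g-h)$ is Borel for all convex Lipschitz functions $g$ and $h$ on $X$. The equivalence fails if only $h=0$ is allowed.
\end{corollary}

\begin{proof}
The equivalence follows from Theorems~\ref{thm:todorcevic}, \ref{thm:lipschitz} and~\ref{thm:dc}. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
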